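\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main1}{Main Result 1}
\newtheorem*{main2}{Main Result 2}

\begin{document}

\title{On near hexagons containing a subhexagon of order $2$:\\ short proofs without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In their work on the existence problem for semi-finite generalized polygons, Bishnoi and De Bruyn proved that a near hexagon with three points per line is finite if it contains an isometrically embedded generalized hexagon $\mH$ of order $2$. They also proved that for $\mH \cong H^D(2)$ the only such near hexagons are $H^D(2)$ and $T(2,8)$. Their proofs depend on a computer enumeration of the valuations of $\mH$. We give short proofs of both theorems by hand. Finiteness follows, without the classification of the hexagons of order $2$, from a dimension count which shows that two ovoids of $\mH$ always meet in a multiple of three points.
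\end{abstract}

\bigskip \noindent \textbf{Keywords:} generalized hexagon, near hexagon, ovoid, eigenvalue\\
\textbf{MSC2020:} 51E12, 05B25, 05E30

\section{Introduction and overview} \label{sec1}

The geometries in this paper are partial linear spaces, possibly infinite, and $\dist(x,y)$ is the distance between the points $x$ and $y$ in the collinearity graph. A \emph{near hexagon} \cite{SY} is a partial linear space of diameter $3$ in which each line has exactly one point closest to any given point. It is a \emph{generalized hexagon} if each point is on two or more lines and points at distance $2$ have just one common neighbor. A generalized hexagon contains no ordinary $k$-gons with $k \leq 5$. It has \emph{order} $(s,t)$ if all lines have $s+1$ points and all points are on $t+1$ lines, and \emph{order} $s$ if moreover $t=s$.

Cohen and Tits \cite{CT} showed that the generalized hexagons of order $2$ are the split Cayley hexagon $H(2)$ and its dual $H^D(2)$, and that the dual twisted triality hexagon $T(2,8)$ is the only one of order $(2,8)$. A well-known problem \cite[Appendix E, Problem 5]{VM} asks for \emph{semi-finite} generalized polygons, for which $s \geq 2$ is finite and $t$ is infinite. The following two theorems of Bishnoi and De Bruyn \cite{BD1} were motivated by that problem. Our purpose is to give simpler proofs of them.

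\begin{main1}
Let $\mN$ be a near hexagon whose lines have three points. If a generalized hexagon $\mH$ of order $2$ is isometrically embedded in $\mN$, then $\mN$ is finite. In particular, a generalized hexagon of order $(2,t)$ with a subhexagon of order $2$ is not semi-finite.
\end{main1}

\noindent Here \emph{isometrically embedded} means that $\mH$ is a subgeometry whose distances agree with those of $\mN$. This is automatic when $\mN$ is a generalized hexagon, since a shortcut would create an ordinary $k$-gon with $k \leq 5$.

\begin{main2}
If in addition $\mH \cong H^D(2)$, then $\mN$ is a generalized hexagon, and either $\mN = \mH$ or $\mN \cong T(2,8)$.
\end{main2}

The proofs in \cite{BD1} treat $H(2)$ and $H^D(2)$ separately. They start from a computer determination of the $1431$ valuations of the former, the $1575$ valuations of the latter, and the lines of the two valuation geometries. A second proof of finiteness, for the case that $\mN$ is a generalized hexagon, was given in \cite{BD2}, and it also uses a computer. We take two ideas from \cite{BD2}: the only obstacle to finiteness lies in the points that induce ovoids of $\mH$, and the sets induced by collinear points must have small intersections.

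Section \ref{sec2} contains some elementary lemmas. In Section \ref{sec3} we deduce Main Result 1 from the first two of these and one lemma on ovoids. The only fact quoted in that proof is the spectrum of $\mH$; no classification of hexagons, quads or hyperplanes is needed. In Section \ref{sec4} we prove Main Result 2. There we attach to a $(3 \times 3)$-grid of $\mN$ a function $\mH \to \{0,1,-1\}$ and use it to show that no grid exists. That section quotes two more facts: the unitary model of $H^D(2)$ and, in order to name the resulting hexagon, the uniqueness of $T(2,8)$.

\bigskip \noindent \textbf{Remarks.} (1) The ovoids of the hexagons of order $2$ are known from the classification of hyperplanes by Frohardt and Johnson \cite{FJ}, which in particular contains Lemma \ref{noovoid}. Eigenvalues were used by Brouwer \cite{Br} to study the components of the complement of a hyperplane. Our Lemma \ref{ovoid} is in the same spirit, and its role is to make a classification unnecessary.

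(2) Lemma \ref{five} is usually derived from the theory of quads \cite{SY} and Cameron's finiteness theorem for generalized quadrangles with three points per line \cite{Ca}; our proof adapts the standard argument for that theorem. Lemmas \ref{grid} and \ref{pointgrid} go back to \cite{SY}, and Lemma \ref{sign}(2) is a form of the relations between lines and quads found by Brouwer and Wilbrink \cite{BW}. We include proofs of all of these.

\section{Preliminaries} \label{sec2}

From now on $\mN$ and $\mH$ are as in Main Result 1, and $\mH$ also denotes the point set of the subhexagon. We write $\Gamma_i(x)$ for the set of points of $\mN$ at distance $i$ from $x$, and $x \sim y$ if $\dist(x,y)=1$. Points at distance $3$ are \emph{opposite}. The following form of the near hexagon axiom will be used constantly.
\begin{quote}
\emph{The distances from a point to the three points of a line are $r,r+1,r+1$ for some $r$.}
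\end{quote}
In particular, if $x \sim y$, then the third point $x \ast y$ of the line $xy$ is the only common neighbor of $x$ and $y$. If $x,y \in \mH$, then also $x \ast y \in \mH$.

The hexagon $\mH$ has $63$ points and $63$ lines. It has $6$, $24$ and $32$ points at distance $1$, $2$ and $3$ from any of its points $p$. The $24$ points at distance $2$ lie in pairs on the $12$ lines of $\mH$ at distance $1$ from $p$. Since $32+32>63$, any two points of $\mH$ have a common opposite point in $\mH$. The collinearity graph of $\mH$ is distance-regular with intersection array $\{6,4,4;1,1,3\}$. So its adjacency matrix $A$, which we let act on real functions on $\mH$, has eigenvalues
\[ 6,\ 3,\ -1,\ -3 \quad \text{with multiplicities} \quad 1,\ 21,\ 27,\ 14, \]
see \cite[Section 6.5]{BCN}. The eigenvalue $6$ belongs to the constant functions.

\begin{lem} \label{five}
Two distinct points of $\mN$ have at most five common neighbors.
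\end{lem}
\begin{proof}
Suppose $x$ and $y$ have six common neighbors $c_1,\ldots,c_6$. Then $\dist(x,y)=2$, and the lines $L_i = \{x,c_i,a_i\}$ are distinct. Say that $z \in \Gamma_2(x)$ has \emph{type} $I \subseteq \{1,\ldots,6\}$ if $z \sim a_i$ for $i \in I$ and $z \sim c_i$ for $i \notin I$. Thus $y$ has type $\emptyset$.

Suppose $z$ has a type, and let $e$ be its neighbor on $L_i$. For $j \neq i$, the point of $L_j \setminus \{x\}$ not collinear with $z$ has distance $2$ from both $z$ and $e$, so it is collinear with $z \ast e$. Hence the step from $z$ to $z \ast e \in \Gamma_2(x)$ changes the type in all positions except $i$. Starting from $y$, one step with $i=1$ gives the point $b = y \ast c_1$ of type $\{2,\ldots,6\}$. Four steps with $i=1,2,3,4$ give a point $w$ of type $\{1,2,3,4\}$.

Now $w$ shares the neighbors $c_5,c_6$ with $y$, shares the neighbors $a_2,a_3$ with $b$, and is collinear with $a_1$. So $w$ has distance $2$ from all points of the line $\{y,b,c_1\}$, which is impossible.
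\end{proof}

Let $\deg(x)$ be the number of lines of $\mN$ through $x$, and $\mu(x,y)$ the number of common neighbors of $x$ and $y$. Counting the paths of length $3$ between two opposite points $x$ and $y$ gives
\begin{equation} \label{paths}
\sum_{z \in \Gamma_1(x) \cap \Gamma_2(y)} \mu(z,y) \; = \sum_{z \in \Gamma_1(y) \cap \Gamma_2(x)} \mu(z,x).
\end{equation}
The left sum has $\deg(x)$ terms, the right sum has $\deg(y)$ terms, and every term lies between $1$ and $5$. So \emph{the degrees of two opposite points are both finite or both infinite}.

An \emph{ovoid} of $\mH$ is a set of points meeting each line of $\mH$ exactly once. It has $21$ points.

\begin{lem} \label{outside}
Let $x$ be a point outside $\mH$.
\begin{enumerate}[$(1)$]
\item If $x$ has no neighbor in $\mH$, then $\Gamma_2(x) \cap \mH$ is an ovoid.
\item If $x$ has exactly one neighbor in $\mH$, then $|\Gamma_2(x) \cap \mH| = 22$.
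\item Some point of $\mH$ is opposite to $x$.
\end{enumerate}
\end{lem}
\begin{proof}
The distances from $x$ to the points of a line of $\mH$ are $1,2,2$ or $2,3,3$. This gives (1), and in case (2) it gives $3 \cdot |\Gamma_2(x) \cap \mH| = 3 \cdot 2 + 60$. If (3) fails, then $\Gamma_1(x) \cap \mH$ is an ovoid without two opposite points. If $p$ is one of its points, then the other $20$ lie on the $12$ lines of $\mH$ at distance $1$ from $p$, a contradiction.
\end{proof}

The next two lemmas are only needed for Main Result 2. A \emph{quadrangle} $(a,b,c,d)$ consists of four distinct points with $a \sim b \sim c \sim d \sim a$. Then $\dist(a,c)=\dist(b,d)=2$, so $\mH$ contains no quadrangle. A \emph{grid} is a $3 \times 3$ array of distinct points whose rows and columns are lines. A \emph{transversal} of a grid has one point in each row and each column.

\begin{lem} \label{grid}
If $(a,b,c,d)$ is a quadrangle, then $a \ast b \sim c \ast d$. Every quadrangle lies in a grid.
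\end{lem}
\begin{proof}
The point $e = a \ast b$ has distance $2$ from $c$ and $d$, so it has distance $1$ from $e' = c \ast d$. It follows also that opposite sides of a quadrangle are disjoint. Applying this to the quadrangles $(a,d,c,b)$, $(a,d,e',e)$ and $(b,c,e',e)$, we see that the lines $ad$, $bc$, $ee'$ are disjoint and that $a \ast d$, $b \ast c$, $e \ast e'$ are pairwise collinear. These three points form a line, which completes the grid.
\end{proof}

\begin{lem} \label{pointgrid}
Let $h$ be a point at distance $r$ from a grid $G$. Then either there is a point $x \in G$ with $\dist(h,z) = r + \dist(x,z)$ for all $z \in G$, or $\Gamma_r(h) \cap G$ is a transversal.
\end{lem}
\begin{proof}
Write $G=(x_{ij})$ with $\dist(h,x_{11})=r$. The other points of the first row and column are at distance $r+1$. If no second point is at distance $r$, then the distances in the last two rows are $r+1,r+2,r+2$. If, say, $x_{22}$ is at distance $r$, then $x_{13}$ and $x_{23}$ are at distance $r+1$, so $x_{33}$ is at distance $r$.
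\end{proof}

In the first case we call $x$ the \emph{gate} of $h$. As $\mN$ has diameter $3$, we always have $r \leq 2$, and if $r=2$ then $T(h) := \Gamma_2(h) \cap G$ is a transversal. For collinear points $h,h'$ at distance $2$ from $G$, the near hexagon axiom gives
\begin{equation} \label{meet}
T(h) \cap T(h') = \Gamma_1(h \ast h') \cap G.
\end{equation}

\section{Near hexagons containing a hexagon of order $2$} \label{sec3}

\subsection{The ovoids of $\mH$}

\begin{lem} \label{ovoid}
Let $O$ be an ovoid of $\mH$. Then the graph induced on $\mH \setminus O$ has a component with $14$ points, and $|O \cap O'|$ is divisible by $3$ for every ovoid $O'$.
\end{lem}
\begin{proof}
Each of the $42$ points of $X = \mH \setminus O$ has three neighbors in $O$ and three in $X$, and each point of $O$ has six neighbors in $X$. Let $E$ be the eigenspace of $A$ for the eigenvalue $3$. For $f \in E$, summing $Af=3f$ over $O$ shows that $f$ has the same sum over $O$ as over $X$. As $f$ is orthogonal to the constants, both sums are $0$. So the restriction map $E \to \mathbb{R}^O$ is not surjective. Since $\dim E = 21 = |O|$, some nonzero $f \in E$ vanishes on $O$. At each point of $X$, this $f$ equals its average over the three neighbors in $X$, so it is constant on the components of $X$. As its sum is $0$, the graph $X$ is disconnected.

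Let $C$ be a component with $|C| \leq 21$, and put $g = \chi_C - \frac{|C|}{42} \chi_X$, where $\chi$ denotes a characteristic function. Then $g=0$ on $O$ and $Ag=3g$ on $X$, so $g^{\top} A g = 3 g^{\top} g$. Now $g$ has sum $0$, and $3$ is the largest eigenvalue of $A$ on the functions with sum $0$. Hence $g \in E$. Evaluating $Ag=3g$ at a point of $O$, we find that this point has exactly $|C|/7$ neighbors in $C$. That number is even, because every line meeting $C$ has two points in $C$. So $|C|=14$, and each point of $O$ is on exactly one line meeting $C$.

Thus $21$ lines meet $C$. They cover each point of $O$ once, each point of $C$ three times, and no other points. Each of them contains one point of $O'$, so $21 = |O \cap O'| + 3\,|C \cap O'|$.
\end{proof}

\subsection{Proof of Main Result 1}

Suppose $\mN$ is infinite. As its diameter is finite, some point has infinite degree. Every point of $\mN$ is opposite to a point of $\mH$ by Lemma \ref{outside}(3), and any two points of $\mH$ have a common opposite point. So by (\ref{paths}) all points have infinite degree.

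Fix $p \in \mH$. By Lemma \ref{five}, only finitely many neighbors of $p$ are collinear with another point of $\mH$. So there is a point $x$ with $\Gamma_1(x) \cap \mH = \{p\}$, and clearly $x \notin \mH$. By the same lemma, only finitely many neighbors of $x$ have a neighbor in $\mH$. So there is a line $\{x,y,z\}$ such that $y$ and $z$ have no neighbors in $\mH$. By Lemma \ref{outside}(1), the sets $\Gamma_2(y) \cap \mH$ and $\Gamma_2(z) \cap \mH$ are ovoids. A point has distance $2$ from both $y$ and $z$ precisely when it has distance $1$ from $x$ and is not on the line $\{x,y,z\}$. Hence these ovoids meet in the single point $p$, contrary to Lemma \ref{ovoid}. \qed

\section{Near hexagons containing $H^D(2)$} \label{sec4}

Throughout this section, $\mH \cong H^D(2)$.

\subsection{Two properties of $H^D(2)$}

We use the standard unitary model of $H^D(2)$, see \cite[Section 12.4]{BCN} and \cite{VM}. Let $\langle \cdot,\cdot \rangle$ be a nondegenerate Hermitian form on $\F_9^3$. The points of $\mH$ are the $63$ nonisotropic points of $\mathrm{PG}(2,9)$, and the lines are the triples of mutually orthogonal points.\footnote{To confirm that this hexagon is $H^D(2)$ and not $H(2)$, note that $H(2)$ has subhexagons of order $(1,2)$, while the proof of Lemma \ref{noovoid} shows that the model has none.} We represent points by vectors $x$ with $\langle x,x \rangle = 1$, and write $\nu(\lambda) = \lambda^4 \in \F_3$ for the norm of $\lambda \in \F_9$. For distinct points $x$ and $y$, the point $x^\perp \cap y^\perp$ is nonisotropic if and only if the Gram determinant $1 - \nu\langle x,y \rangle$ is nonzero. Hence
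\[ \dist(x,y) = 1,\ 2,\ 3 \quad \text{according as} \quad \nu\langle x,y \rangle = 0,\ -1,\ 1. \]

If $c,y \in \mH$ are opposite, then the \emph{trace} of $y$ at $c$ is the set $\mH \cap \Gamma_1(c) \cap \Gamma_2(y)$. It has one point on each line of $\mH$ through $c$.

\begin{lem} \label{model}
\begin{enumerate}[$(1)$]
\item Two distinct points of $\mH$ that are opposite to $c \in \mH$ and have the same trace at $c$ are opposite to each other.
\item There are automorphisms $\sigma_p$ $(p \in \mH)$ of $\mH$ with the following properties: $\sigma_p$ fixes $p$ and its neighbors; $\sigma_p(h) = h \ast m$ whenever $p \sim m \sim h$ in $\mH$ and $\dist(p,h)=2$; and $\sigma_p \sigma_q \sigma_r = 1$ for every line $\{p,q,r\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may write the two points as $y=c+v$ and $y'=c+v'$, with $v,v'$ nonzero isotropic vectors in $c^\perp$. If $v$ and $v'$ are proportional, then $\langle y,y' \rangle = 1$ and we are done. Otherwise the ratio $\langle a,v \rangle / \langle a,v' \rangle$ is a coordinate for the points $a$ of the projective line $c^\perp$. Four points have a ratio of norm $-1$. The line has four isotropic points, and two of these, $v$ and $v'$, have ratios $0$ and $\infty$. So some nonisotropic $a \in c^\perp$ satisfies $\nu\langle a,y \rangle = -\nu\langle a,y' \rangle \neq 0$. This point lies in just one of the two traces, a contradiction.

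(2) Put $\sigma_p(x) = 2\langle x,p \rangle p - x$. The first and third properties are immediate. For the second, $\sigma_p(h)$ is orthogonal to $m$, and $\langle \sigma_p(h),h \rangle = 2\nu\langle h,p \rangle - 1 = 0$.
\end{proof}

\noindent From here on, the model is only used through Lemma \ref{model}.

\begin{lem} \label{noovoid}
The hexagon $\mH$ has no ovoids.
\end{lem}
\begin{proof}
Otherwise, let $C$ be the component with $14$ points from Lemma \ref{ovoid}. Distinct edges of $C$ lie on distinct lines, so $C$ is a cubic graph of girth at least $6$, and the ends of a path of length $3$ in $C$ are opposite in $\mH$. A cubic graph of girth at least $6$ on $14$ vertices is the incidence graph of the Fano plane. Let $c \in C$ correspond to a line of this plane. The four points of the plane off that line are opposite to $c$ in $\mH$, and all have trace $\Gamma_1(c) \cap C$. But any two of them have a common neighbor, contrary to Lemma \ref{model}(1).
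\end{proof}

\subsection{Proof of Main Result 2}

\begin{lem} \label{foot}
Every point $x \notin \mH$ has exactly one neighbor $\pi(x)$ in $\mH$.
\end{lem}
\begin{proof}
By Lemmas \ref{outside}(1) and \ref{noovoid}, there is at least one. Suppose there are two, $a$ and $b$. They are not collinear, as $x \notin \mH$, so they have a common neighbor $c \in \mH$. Let $G$ be a grid containing the quadrangle $(x,a,c,b)$. Let $L_1=ca$, $L_2=cb$ and $L_3$ be the lines of $\mH$ through $c$, and put $Q = G \setminus (L_1 \cup L_2)$. The four points of $Q$ lie outside $\mH$, since $\mH$ has no quadrangles. All traces are taken at $c$.

We claim that every point $y \in \mH$ opposite to $c$ has distance $2$ from $G$. If not, then $y$ is collinear with some $z \in Q$, and the neighbors of $z$ on $L_1$ and $L_2$ belong to the trace of $y$. Let $e$ be one of these two neighbors, and let $m \in \mH$ satisfy $e \sim m \sim y$. By Lemma \ref{grid}, applied to $(y,m,e,z)$, the point $y' = y \ast m$ is collinear with $z' = z \ast e \in Q$. The point $y'$ is again opposite to $c$. A point in the traces of both $y$ and $y'$ is collinear with $m$, and so equals $e$. In particular, the two traces differ on $L_3$.

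Perform this step four times, taking $e$ alternately on $L_1$ and $L_2$. We obtain collinear pairs $(y_i,z_i)$ for $0 \leq i \leq 4$, with $\{z_0,z_1,z_2,z_3\} = Q$ and $z_4=z_0$. The trace of $y_i$ is determined on $L_1 \cup L_2$ by $z_i$, and it alternates on $L_3$. So $y_0,y_1,y_2,y_3$ are distinct, while $y_0$ and $y_4$ have the same trace. As $y_0$ and $y_4$ are both collinear with $z_0$, Lemma \ref{model}(1) gives $y_4=y_0$. Then $(y_0,y_1,y_2,y_3)$ is a quadrangle in $\mH$. This contradiction proves the claim.

Now take $u \in L_3 \setminus \{c\}$ and a neighbor $h \in \mH \setminus L_3$ of $u$. The point $h$ is opposite to all points of $(L_1 \cup L_2) \setminus \{c\}$, so it has distance $2$ from $G$. The two lines of $\mH$ through $h$ other than $hu$ contain four points opposite to $c$. By the claim and (\ref{meet}), their transversals are disjoint from $T(h)$. Only two transversals are disjoint from $T(h)$, so two of the four points have the same transversal. Their traces then agree on $L_1 \cup L_2$, and both contain $u$. As both points are collinear with $h$, this contradicts Lemma \ref{model}(1).
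\end{proof}

It follows that a grid $G$ meets $\mH$ in the empty set, a point or a line. Indeed, two noncollinear points of $G \cap \mH$ would have a common neighbor in $G \setminus \mH$.

The six transversals of $G$ correspond to the permutations of $\{1,2,3\}$, so each has a sign. Two distinct transversals are disjoint if they have the same sign, and meet in one point otherwise. We define the \emph{sign function} $f : \mH \to \{0,1,-1\}$ of $G$ by
\[ f(h) = \begin{cases} \text{the sign of } T(h) & \text{if } \dist(h,G)=2, \\ 0 & \text{if } \dist(h,G) \leq 1. \end{cases} \]

\begin{lem} \label{sign}
Let $G$ be a grid for which $|G \cap \mH|$ is as large as possible.
\begin{enumerate}[$(1)$]
\item Every point of $\mH$ at distance $1$ from $G$ has a gate in $G$.
\item The values of $f$ on a line of $\mH$ are either all equal, or are $0,1,-1$ in some order.
\end{enumerate}
\end{lem}
\begin{proof}
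(1) Otherwise some $h \in \mH \setminus G$ is collinear with all points of a transversal $T$. Choose a line $L$ of $G$ containing $G \cap \mH$. Let $x$ be the point of $T$ on $L$, let $z$ be another point of $T$, and let $y$ be the neighbor of $z$ on $L$. A grid containing the quadrangle $(h,x,y,z)$ contains both $L$ and $h$, contrary to the choice of $G$.

(2) Let $\{h_1,h_2,h_3\}$ be a line of $\mH$ with $f(h_1) \neq 0$; it is disjoint from $G$. Suppose $f(h_2)=f(h_3)=0$. The gates $x_2,x_3$ of $h_2,h_3$ lie in $T(h_1)$, and they are distinct since $h_1$ is the only common neighbor of $h_2$ and $h_3$. Hence $\dist(h_2,x_3) = 1 + \dist(x_2,x_3) = 3$, although $h_2 \sim h_3 \sim x_3$. So we may assume that $f(h_2) \neq 0$. By (\ref{meet}) and part (1), the transversals $T(h_1)$ and $T(h_2)$ meet in one point if $f(h_3)=0$, and then $f(h_1)=-f(h_2)$. If $f(h_3) \neq 0$, then by (\ref{meet}) the three transversals are pairwise disjoint and have the same sign.
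\end{proof}

\begin{lem} \label{disjoint}
Every grid is disjoint from $\mH$.
\end{lem}
\begin{proof}
Let $G$ be as in Lemma \ref{sign}, with sign function $f$. There are two cases to exclude.

\medskip (1) \emph{$G \cap \mH$ is a line $L = \{p,q,r\}$.} Then $\pi$ maps $G \setminus L$ to $L$, so $f(h) \neq 0$ if and only if $\dist(h,L)=2$. Let $M$ be any of the $32$ lines of $\mH$ at distance $2$ from $L$. By Lemma \ref{sign}, $f$ has a constant value $f(M) = \pm 1$ on $M$. Let $h$ be the point of $M$ at distance $2$ from $p$, and let $p \sim m \sim h$ in $\mH$. Then $\{m,h,\sigma_p(h)\}$ is a line with $f(m)=0$. The line $\sigma_p(M)$ is again at distance $2$ from $L$, and we get $f(\sigma_p(M)) = -f(M)$. The same holds for $q$ and $r$. So $f(M) = f(\sigma_p\sigma_q\sigma_r(M)) = -f(M)$, a contradiction.

\medskip (2) \emph{$G \cap \mH$ is a point $p$.} Let $x_1,\ldots,x_4$ be the points of $G$ at distance $2$ from $p$. The point $\pi(x_i)$ has gate $x_i$, so these four points of $\mH$ are distinct and opposite to $p$. The zeros of $f$ are $p$, its six neighbors in $\mH$, and the points $\pi(x_i)$. Thus $f^\top f = 52$. At most $3+12+12=27$ lines of $\mH$ contain a zero, so $f$ is constant and nonzero on at least $36$ lines. Summing over the lines $M$ of $\mH$, we obtain
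\begin{equation} \label{energy}
f^\top (A+3I) f = \sum_M \Big( \sum_{h \in M} f(h) \Big)^2 \geq 9 \cdot 36 > 6 \cdot 52.
\end{equation}

For a transversal $T$, let $k(T)$ be the number of points $h \in \mH$ with $f(h) \neq 0$ and $T(h)=T$. The points with $p \in T(h)$ are the $24$ points of $\Gamma_2(p) \cap \mH$, and they lie in pairs on $12$ lines containing a zero of $f$. So $k(T)=12$ for both transversals through $p$. Any other transversal $T$ contains some $x_i$, and the second transversal through $x_i$ contains $p$. Exactly three zeros of $f$ are at distance $2$ from $x_i$, namely $p$ and the two points $\pi(x_j)$ with $x_j \sim x_i$. Lemma \ref{outside}(2) now gives $22 = 3 + 12 + k(T)$, so $k(T)=7$. Hence $f$ takes each of the values $1$ and $-1$ exactly $12+7+7$ times. So $f$ has sum $0$, and therefore $f^\top (A+3I) f \leq 6 f^\top f$, contrary to (\ref{energy}).
\end{proof}

\begin{lem} \label{far}
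If $x$ and $z$ lie in a common grid $G$, then $\dist(\pi(x),\pi(z)) \neq 2$.
\end{lem}
\begin{proof}
By Lemma \ref{disjoint}, Lemma \ref{sign} applies to every grid. So the zero set $Z=\pi(G)$ of the sign function $f$ consists of nine distinct points. No two of them are collinear: if $\pi(u) \sim \pi(v)$ with $u,v \in G$, then $u \sim v$ since $u$ is the gate of $\pi(u)$, and the quadrangle $(u,v,\pi(v),\pi(u))$ lies in a grid meeting $\mH$. So $27$ lines of $\mH$ meet $Z$, and $f$ takes the values $0,1,-1$ on each of them.

Let $P_+$ and $P_-$ be the sets on which $f=1$ and $f=-1$. For $h \in P_+ \cup P_-$, let $j(h)$ be the number of neighbors of $h$ in $Z$. Then $j$ has sum $27$ over each of $P_+$ and $P_-$. Put
\[ n_\pm = \sum_{h \in P_\pm} \binom{j(h)}{2}, \qquad n = n_+ + n_-, \qquad \delta = |P_+| - |P_-|. \]
Thus $n$ is the number of pairs of points of $Z$ at distance $2$, and we must show that $n=0$. By symmetry we may assume that $\delta \geq 0$.

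We have $Af=0$ on $Z$ and $Af = 3(2-j)f$ on the other $54$ points. Since $(2-j)^2 = 4 - 3j + 2\binom{j}{2}$, this gives $\|Af\|^2 = 9(54+2n)$. The projection of $f$ on the constants has squared norm $\delta^2/63$, and all eigenvalues other than $6$ lie in $[-3,3]$. So $\|Af\|^2 \leq 9 \cdot 54 + 27\delta^2/63$, that is,
\[ 42\,n \leq \delta^2. \]

On the other hand, summing $1 \geq j - \binom{j}{2}$ over $P_-$ gives $|P_-| \geq 27 - n_-$, so $\delta = 54 - 2|P_-| \leq 2n_-$. If $h \in P_-$ is collinear with $\pi(u)$ and $\pi(v)$, then $u,v \in T(h)$. The three negative transversals contain nine pairs $\{u,v\}$ in all, and each pair allows at most one $h$. So $n_- \leq 9$ and
\[ \delta^2 \leq 4n_-^2 \leq 36\,n. \]
The two inequalities force $n=0$.
\end{proof}

\noindent The next theorem completes the proof of Main Result 2.

\begin{thm}
If $\mN \neq \mH$, then $\mN$ is a generalized hexagon of order $(2,8)$, and so $\mN \cong T(2,8)$.
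\end{thm}
\begin{proof}
By Lemmas \ref{grid} and \ref{disjoint}, we have $\mu(h,z)=1$ whenever $h \in \mH$ and $\dist(h,z)=2$.

Let $x \notin \mH$. Each of the $22$ points of $\Gamma_2(x) \cap \mH$ has one common neighbor with $x$. For six of them this neighbor is $\pi(x)$. The other $16$ correspond bijectively, under $\pi$, to the neighbors of $x$ off the line $x\pi(x)$. So $\deg(x)=9$. For every $p \in \mH$ opposite to $x$, equation (\ref{paths}) now reads
\begin{equation} \label{nine}
9 = \sum_{z \in \Gamma_1(p) \cap \Gamma_2(x)} \mu(z,x),
\end{equation}
where the sum has $\deg(p)$ terms.

Choose $p \in \mH$ at distance $2$ from $\pi(x)$, say with $\pi(x) \sim m \sim p$. Then $p$ is opposite to $x$, since $\dist(x,m)=2$ and the line $mp$ contains no neighbor of $x$. For each $z$ in (\ref{nine}), either $z \in \mH$, or $\pi(z)=p$ and no grid contains $x$ and $z$ by Lemma \ref{far}. In both cases $\mu(z,x)=1$, so $\deg(p)=9$. By (\ref{paths}), opposite points of $\mH$ have equal degrees. As any two points of $\mH$ have a common opposite point in $\mH$, they all have degree $9$. So $\mN$ has order $(2,8)$.

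Finally, suppose that $x$ and $z$ are noncollinear points of a grid. The point $p=\pi(z)$ has gate $z$, so it is opposite to $x$. The sum in (\ref{nine}) then has nine positive terms, one of which is $\mu(z,x) \geq 2$. This is impossible. So $\mN$ has no grids, and by Lemma \ref{grid} no quadrangles. It is therefore a generalized hexagon of order $(2,8)$, and by \cite{CT} it is isomorphic to $T(2,8)$.
\end{proof}

\end{document}
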